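\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\proofstep}[1]{\par\medskip\noindent\emph{#1}}
\newcommand{\mA}{\mathbf A}
\newcommand{\mH}{\mathbf H}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\ve}{\mathbf e}
\newcommand{\vr}{\mathbf r}
\newcommand{\vv}{\mathbf v}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vV}{\mathbf V}
\newcommand{\vrho}{\boldsymbol\rho}
\newcommand{\ii}{\mathrm i}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
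\DeclareMathOperator{\sinc}{sinc}

\title{Removing the error horizon without re-querying:\\
corrupted linear systems with noise of unknown law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robust solvers for linear systems with sparse corruption and dense noise stall
at an error horizon. A recent Kaczmarz method removes it, provided that
equations can be measured again and that corruptions are much larger than the
noise. We determine when the horizon can be removed without either provision.
Each equation is observed once, the corruptions have arbitrary sizes and may be
tailored to the matrix, and the noise is i.i.d.\ with a completely unknown law.
For an $m\times n$ Gaussian matrix, any fixed corruption fraction in $(0,1/2)$,
and noise with $L^k$ norms at most $\sigma_k$, we prove that the minimax error
has order $(\sum_{k\le\log(m/n)}\sigma_k^{-1})^{-1}$. Hence the horizon vanishes
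as $m/n\to\infty$ exactly when Carleman's condition $\sum_k\sigma_k^{-1}=\infty$
holds. The estimator needs no information about the noise, and nearly linear
time suffices for corruption fractions below $0.239$. For small corruption
fractions, and for deterministic matrices, the same accuracy is reached by a
simple averaged Kaczmarz iteration that uses the phases of the residuals at
increasing frequencies.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The right-hand side of an overdetermined linear system can have two defects at
once: a fraction $\beta$ of its entries is corrupted, and every entry is noisy.
Quantile variants of the randomized Kaczmarz method~\cite{SV} recover the
solution exactly when only the corruption is present~\cite{HNRS,Stein}. With
both defects, their guarantees end at an \emph{error horizon} proportional to
the noise level, and this horizon does not shrink when equations are
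added~\cite{JN,CHP}.

Shvaiko and Rebrova~\cite{SR} removed the horizon under two hypotheses. The
selected equations can be queried again with fresh noise, and the corruptions
are so large that a residual filter eventually rejects all of them. They leave
the cases of fixed noise and low separation open. These cases describe an
ordinary stored system, in which each entry is seen once and a corruption can be
as small as the noise. The corrupted equations then cannot be identified, yet
together they can push the estimate in a chosen direction. Moreover, the law of
the noise is usually unknown, so it cannot be deconvolved.

We show that the horizon can still be removed, and we find the exact rate.
Suppose that the noise entries $r_i$ are i.i.d.\ with
$(\E|r_i|^k)^{1/k}\le\sigma_k$, where $\sigma_k$ is nondecreasing. For an
$m\times n$ matrix with standard Gaussian entries and every fixed
$\beta\in(0,1/2)$, the best error that can be guaranteed is
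\begin{equation}
\label{eq:intro}
\|\widehat\vx-\vx^\star\|\asymp_\beta\frac1{S(\log(m/n))},
\qquad\text{where}\qquad
S(\ell)=\sum_{1\le k\le\ell}\frac1{\sigma_k}.
\end{equation}
The function $S$ is a partial sum of Carleman's series from the moment problem.
Four special cases show the range of behavior.
\begin{center}
\begin{tabular}{lll}
\toprule
noise class & $\sigma_k$ & optimal error\\
\midrule
bounded & $\sigma$ & $\sigma/\log(m/n)$\\
subgaussian & $\sigma\sqrt k$ & $\sigma/\sqrt{\log(m/n)}$\\
subexponential & $\sigma k$ & $\sigma/\log\log(m/n)$\\
heavier tails & $\sigma k^a$, $a>1$ fixed & $\sigma$ (a permanent horizon)\\
\bottomrule
\end{tabular}
\end{center}

The mechanism is a cancellation. The Fourier transform of the residuals and its
row-weighted version both contain the characteristic function of the noise as a
factor. Their ratio does not, and at frequency $\xi$ it points toward the
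solution up to a bias proportional to $1/\xi$. The frequency can be raised as
long as the common factor is visible above the sampling error, and $S$ measures
how far this is guaranteed. We prove the following.
\begin{itemize}
\item \textbf{A Kaczmarz method for fixed noise and no separation.}
Theorem~\ref{thm:main} gives linear convergence down to the
accuracy~\eqref{eq:intro} for deterministic matrices, when $\beta$ is small
relative to the conditioning. The method knows nothing about the noise and
certifies its own error.
\item \textbf{Every corruption fraction below one half.} For Gaussian matrices,
Theorem~\ref{thm:large} attains~\eqref{eq:intro} for all $\beta<1/2$. It does so
in nearly linear time up to the threshold $0.239\ldots$ at which $\ell_1$
decoding fails even without noise.
\item \textbf{A matching lower bound.} Theorem~\ref{thm:lower} shows
that~\eqref{eq:intro} cannot be improved, for any matrix of the same norm and
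any sequence $(\sigma_k)$, even by an estimator that is told the noise law.
Proposition~\ref{prop:iid} shows that the horizon returns if the noise entries
may have different laws.
\end{itemize}
Section~\ref{sec:algorithm} describes the model and the method, and
Section~\ref{sec:related} reviews earlier work. The upper bounds are in
Section~\ref{sec:convergence} and the lower bounds in Section~\ref{sec:lower}.

\section{Problem setup and APK algorithm}
\label{sec:algorithm}

\subsection{Problem setup}
We are given $\mA\in\R^{m\times n}$, with rows $\va_i^T$, and one vector
\[
\vb=\mA\vx^\star+\vrho+\vr,\qquad\|\vrho\|_0\le\beta m .
\]
We scale the unknown so that $\|\mA\|^2$ is of order $m$. For Gaussian-like
data the rows then have norm of order $\sqrt n$. To compare with the unit-row
convention of~\cite{SR}, multiply our errors by $\sqrt n$.

For a point $\vx$ with error $\ve=\vx-\vx^\star$, the residuals are
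\[
d_i(\vx)=b_i-\ip{\va_i}{\vx}=u_i(\vx)+r_i,\qquad
u_i(\vx)=\rho_i-\ip{\va_i}{\ve}.
\]
We write $\nu=n/m$ and $\varphi(\xi)=\E e^{\ii\xi r_1}$, and $\mA_T$ is the
submatrix with rows in $T$. The constants $c,C>0$ are absolute unless stated
otherwise, and may change from line to line.

\subsection{Averaged phase updates}
For a frequency $\xi>0$, define
\[
\widehat M_\vx(\xi)=\frac1m\sum_{i=1}^me^{\ii\xi d_i(\vx)},\qquad
\widehat\vV_\vx(\xi)=\frac1m\sum_{i=1}^me^{\ii\xi d_i(\vx)}\va_i .
\]
Let $M_\vx$ and $\vV_\vx$ be the same sums with $u_i$ in place of $d_i$. For
fixed $\vx$ we have $\E\widehat M_\vx=\varphi M_\vx$ and
$\E\widehat\vV_\vx=\varphi\vV_\vx$. The \emph{averaged phase Kaczmarz} (APK)
update is
\begin{equation}
\label{eq:update}
\vx^+=\vx+\frac1{2\xi}\im\frac{\widehat\vV_\vx(\xi)}{\widehat M_\vx(\xi)}
=\vx+\frac1{2m}\sum_{i=1}^m
\frac{\sin\bigl(\xi d_i(\vx)-\arg\widehat M_\vx(\xi)\bigr)}
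{\xi\,|\widehat M_\vx(\xi)|}\,\va_i .
\end{equation}
As $\xi\to0$, the weight of row $i$ tends to its centered residual,
and~\eqref{eq:update} becomes an averaged Kaczmarz step over all rows.
Algorithm~\ref{alg:apk} keeps a bound $R_k$ on the error and uses frequencies of
order $1/R_k$.

\begin{algorithm}[ht]
\caption{APK}
\label{alg:apk}
\begin{algorithmic}[1]
\Require $\mA$, $\vb$, initial point $\vx_0$, radius
$R_0\ge\|\vx_0-\vx^\star\|$, iteration count $K$
\Require Conditioning $\lambda$, phase scale $\theta$, stopping threshold $\tau$
\For{$k=0,\dots,K-1$}
\State Draw $n$ independent uniform frequencies from $[\theta/(2R_k),\theta/R_k]$
\State Let $\xi$ be the one with the largest $|\widehat M_{\vx_k}(\xi)|$
\If{$|\widehat M_{\vx_k}(\xi)|<\tau$} \Return $(\vx_k,R_k)$ \EndIf
\State Compute $\vx_{k+1}$ from $\vx_k$ by~\eqref{eq:update}, and set
$R_{k+1}=(1-\lambda/8)R_k$
\EndFor
\State \Return $(\vx_K,R_K)$
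\end{algorithmic}
\end{algorithm}

\begin{remark}[Cost]
An iteration takes $O(mn)$ operations, as does an iteration of~\cite{SR} with
full screening. The radius $R_0$ affects only the number of iterations needed,
and only logarithmically, so a crude bound is enough.
\end{remark}

\section{Related work}
\label{sec:related}
The horizon of the randomized Kaczmarz method was identified by
Needell~\cite{Needell}. Without corruption, it can be reduced by
averaging~\cite{MTMN} or by decreasing stepsizes~\cite{MM}. With corruption, the
bounds of~\cite{JN,CHP,ZZWZ} keep a horizon, and its removal is raised as a
problem in~\cite{CHP,ZZWZ}. The solution in~\cite{SR} needs repeated
observations and separation. We need neither, but we assume that the noise
entries share one law, and our accuracy is limited by the number of equations.

In statistics, our setting is the mean-shift outlier model~\cite{SO}. The
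guarantees for convex robust losses have order $\sigma(\sqrt{n/m}+\beta)$ up to
logarithms~\cite{DT,Chinot}, which does not vanish for fixed $\beta$.
Consistency is known when the corruption is independent of the
matrix~\cite{dNS}. Diakonikolas et al.~\cite{DGKPX} consider Gaussian noise and
randomly located outliers with arbitrary values. They give a consistent
estimator, together with evidence that no efficient one exists. In our model a
corrupted equation keeps its noise, so that barrier does not apply. The
threshold $0.239$ for $\ell_1$ decoding is due to Dwork, McSherry and
Talwar~\cite{DMT}; see also~\cite{KP}.

The closest results concern estimating a mean under mean-shift contamination.
Following Cai and Jin~\cite{CJ}, Kotekal and Gao~\cite{KG} used high frequencies
of the empirical characteristic function to obtain the minimax rate for Gaussian
noise, which has the form of the second row of our table. Other noise laws are
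treated in~\cite{DIKL,KKLZ}, and it is observed in~\cite{DIKL} that band-limited
noise prevents consistency. We borrow two ideas from these papers: high
frequencies reduce the bias, and matching low frequencies gives lower bounds.
All of them need the noise law, at least up to scale. In the location model this
cannot simply be dropped, because a mixture of shifts of the noise is another
noise law. In a linear system, the variation among the rows resolves the
ambiguity.

The update~\eqref{eq:update} is a gradient step for
$-\xi^{-2}\log|\widehat M_\vx(\xi)|^2$. This is the functional least squares
loss of Chambers and Heathcote~\cite{CH}, who studied its large-sample behavior
under i.i.d.\ errors. Cancelling an unknown factor in a ratio of Fourier
transforms is also familiar from Kotlarski's identity~\cite{Kot}.
Lemma~\ref{lem:carleman} is a quantitative Denjoy--Carleman theorem in the
spirit of~\cite{NSV}, and the noise in our lower bound is built from a classical
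product of sinc functions~\cite{Ingham}.

\section{Convergence of APK}
\label{sec:convergence}

\subsection{Setup for the analysis}

\begin{assumption}[Noise and corruption]
\label{as:noise}
The entries of $\vr$ are i.i.d. The vector $\vrho$ satisfies
$\|\vrho\|_0\le\beta m$. It may depend on $\mA$, $\vx^\star$ and the noise law,
but not on $\vr$ or on the random choices of the algorithm.
\end{assumption}

We fix a nondecreasing sequence $\sigma_k\in(0,\infty]$ such that
$(\E|r_1-r_0|^k)^{1/k}\le\sigma_k$ for all $k\ge1$ and some constant $r_0$, and
define $S$ by~\eqref{eq:intro}. This sequence appears only in the analysis.
Since the terms of $S$ are nonincreasing,
\begin{equation}
\label{eq:concave}
S(a\ell)\le2a\,S(\ell)\qquad(a,\ell\ge1).
\end{equation}

\begin{assumption}[Matrix]
\label{as:matrix}
We have $\sum_i\va_i=0$. For some $0<\lambda\le1$ and $0<\gamma\le\lambda/16$,
all unit vectors $\vv$ and all $T\subseteq[m]$ with $|T|\le\gamma m$ satisfy
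\[
\lambda m\le\|\mA\vv\|^2\le m,\qquad\|\mA_T\vv\|^2\le\lambda m/16 .
\]
\end{assumption}

The rows can always be centered. Subtracting their mean $\bar\va$ adds the
constant $\ip{\bar\va}{\vx^\star}$ to every $r_i$, which changes neither
$|\varphi|$ nor $\sigma_k$. The last inequality says that no small set of rows
dominates a direction, as in~\cite{BJK}. It differs from the spectral condition
of~\cite{SR}; both hold for tall Gaussian matrices and small $\beta$. We measure
the leverage of the corruption by any $\bar\beta\ge\beta$ such that
\[
\frac1m\sum_{i\in T}|\ip{\va_i}{\vv}|\le\bar\beta\|\vv\|
\qquad\text{for all $\vv$ and all $|T|\le\beta m$}.
\]
By the Cauchy--Schwarz inequality, $\bar\beta=\sqrt\beta$ is always allowed.

\subsection{Main result}

\begin{thm}
\label{thm:main}
There are absolute constants $C_\tau,C_\theta,C$ with the following property.
Let Assumptions~\ref{as:noise} and~\ref{as:matrix} hold with $\beta\le\gamma/4$,
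and let
\begin{equation}
\label{eq:theta}
\frac{32\bar\beta}\lambda+\frac{C_\theta}{\lambda^2}\sqrt{\frac nm}
\le\theta\le\sqrt{\frac\gamma2},\qquad
X=\frac{\lambda^4\theta^2m}n,\qquad\tau=C_\tau X^{-1/4}.
\end{equation}
With probability at least $1-2K2^{-n}$, the output $(\widehat\vx,\widehat R)$ of
Algorithm~\ref{alg:apk} satisfies
\[
\|\widehat\vx-\vx^\star\|\le\widehat R\le
\max\Bigl\{\Bigl(1-\frac\lambda8\Bigr)^KR_0,\ \frac{C\theta}{S(\log X)}\Bigr\}.
\]
\end{thm}

The parameters depend only on $\mA$ and $\beta$. The first inequality holds for
every noise law, even one without a mean. The second shows that the method
adapts to the moments of that law. To increase the confidence when $n$ is small,
one may replace $n$ by a larger integer in both the algorithm and the theorem;
the proof is unchanged.

\subsection{Proof of Theorem~\ref{thm:main}}
We use three lemmas. The first shows that $\varphi$ is not too small at most
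frequencies up to order $S$. The second controls the sampling error uniformly in
$\vx$, which lets us reuse the same noise in every iteration. The third analyzes
the update without noise.

\begin{lemma}[Visible frequencies]
\label{lem:carleman}
Let $0<\varepsilon\le1/2$, $q=\lceil\log(40/\varepsilon)\rceil$, $\ell\ge1$ and
$0<\omega\le\varepsilon S(\ell)/(200q)$. Then $|\varphi|\ge e^{-q\ell}$ on
$[0,\omega]$, outside a set of Lebesgue measure at most $2\varepsilon\omega$.
\end{lemma}

\begin{proof}
We may take $r_0=0$. We use the Remez inequality~\cite[Section~5.1]{BE}: a
polynomial $p$ of degree at most $d$ satisfies
$\sup_I|p|\le(4|I|/|E|)^d\sup_E|p|$ for every measurable subset $E$ of an
interval $I$. The complex case follows by applying the real one to
$\re(e^{\ii t}p)$.

\proofstep{Step 1: one interval.} Suppose that $|\varphi(\xi)|\ge e^{-d}$ for an
integer $d\ge1$, and let $I=[\xi,\xi+h]$ with
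$0<h\le\varepsilon d/(100\sigma_d)$. Let $p$ be the Taylor polynomial of
$\varphi$ at $\xi$ of degree $d-1$. Since $|\varphi^{(d)}|\le\sigma_d^d$, on $I$
we have
\[
|\varphi-p|\le(\sigma_dh)^d/d!\le(e\varepsilon/100)^d .
\]
Let $E=\{\xi'\in I:|\varphi(\xi')|<e^{-qd}\}$. If $|E|\ge\varepsilon h$, then
\[
e^{-d}\le|p(\xi)|\le\Bigl(\frac4\varepsilon\Bigr)^d
\Bigl[\Bigl(\frac\varepsilon{40}\Bigr)^d+\Bigl(\frac{e\varepsilon}{100}\Bigr)^d\Bigr]
\le0.1^d+0.11^d,
\]
which is false. So $|E|<\varepsilon h$. In particular, the right half of $I$
contains a point where $|\varphi|\ge e^{-qd}$.

\proofstep{Step 2: a chain of intervals.} For all $j\ge0$ with $q^j\le\ell$, put
$w_j=q^j/\sigma_{q^j}$, and let $W=\sum_jw_j$. Grouping the terms of $S(\ell)$
into the blocks $q^j\le k<q^{j+1}$ gives $W\ge S(\ell)/q$. Hence
$h_j:=2\omega w_j/W\le\varepsilon w_j/100$. Start at $\xi_0=0$. Apply Step~1 at
$\xi_j$ with $d=q^j$ and $h=h_j$, and let $\xi_{j+1}$ be the point that it
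provides; stop if $h_j=0$. The intervals cover $[0,\omega]$, because
$\sum_jh_j/2=\omega$. Their exceptional sets have total measure at most
$\varepsilon\sum_jh_j=2\varepsilon\omega$.
\end{proof}

\begin{lemma}[Uniform deviation]
\label{lem:uniform}
Let Assumption~\ref{as:noise} hold and $\|\mA\|^2\le2m$. Fix $T\subseteq[m]$ and
$\xi,\theta,t>0$, and let $\tilde\va_i=(1,\va_i)$. With probability at least
$1-e^{-t}$,
\[
Z:=\sup_{\xi\|\vx-\vx^\star\|\le\theta}
\Bigl\|\frac1m\sum_{i\in T}\bigl(e^{\ii\xi d_i(\vx)}
-\varphi(\xi)e^{\ii\xi u_i(\vx)}\bigr)\tilde\va_i\Bigr\|
\le C\Bigl(\sqrt{\frac{n+t}m}+(\theta^2\nu)^{1/4}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $w_i=\mathbf 1_{i\in T}\,e^{\ii\xi\rho_i}(e^{\ii\xi r_i}-\varphi(\xi))$.
These variables are independent and centered, $|w_i|\le2$, and
\[
Z=\sup_{\|\vy\|\le\theta}\Bigl\|\frac1m\sum_iw_ie^{-\ii\ip{\va_i}{\vy}}\tilde\va_i\Bigr\|.
\]
The matrix with rows $\tilde\va_i$ has squared norm at most $3m$ and squared
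Frobenius norm at most $3mn$. Thus $Z$ is a supremum of sums
$\sum_i\re(c_iw_i)$ with $\sum_i|c_i|^2\le3/m$. If $Z_i$ is the infimum of $Z$
over the possible values of $w_i$, it follows that $\sum_i(Z-Z_i)^2\le48/m$. An
almost sure bound $v$ on this sum implies
$\mathbb P(Z>\E Z+s)\le e^{-s^2/(2v)}$ \cite[Theorem~6.7]{BLM}. It remains to
bound $\E Z$.

We treat the real part of the vector; the imaginary part is the same. Let
$g_i(s)=\re(w_ie^{-\ii s})$, which is bounded by $2$ and $2$-Lipschitz. By
symmetrization with independent signs $\epsilon_i$, it suffices to bound
\[
\E\sup_{\|\vv\|\le1,\ \|\vy\|\le\theta}\frac1m\sum_i
\epsilon_i\ip{\tilde\va_i}{\vv}\,g_i(\ip{\va_i}{\vy}).
\]
Let $[s]_H$ denote $s$ clipped to $[-H,H]$. Since $|s-[s]_H|\le s^2/H$, clipping
$\ip{\tilde\va_i}{\vv}$ changes the average by at most $6/H$. The functions
$f_i(s,s')=[s]_H\,g_i(s'/H)$ are $3$-Lipschitz on $\R^2$. For $L$-Lipschitz
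functions, the vector contraction inequality~\cite{Maurer} gives
\[
\E\sup\sum_i\epsilon_if_i(s_i,s_i')\le
\sqrt2L\,\E\sup\sum_i(\epsilon_is_i+\epsilon_i's_i'),
\]
with further independent signs $\epsilon'_i$. We apply it conditionally on
$(w_i)$, with $s_i=\ip{\tilde\va_i}{\vv}$ and $s_i'=H\ip{\va_i}{\vy}$. This
yields $\E Z\le C(1/H+(1+H\theta)\sqrt\nu)$. Take $H=(\theta^2\nu)^{-1/4}$.
\end{proof}

\begin{lemma}[One step without noise]
\label{lem:drift}
Let Assumption~\ref{as:matrix} hold, $\beta\le\gamma/4$ and
$\xi\|\ve\|\le\sqrt{\gamma/2}$. Then $M=M_\vx(\xi)$ and $\vV=\vV_\vx(\xi)$
satisfy $|M|\ge15/16$ and
\[
\Bigl\|\ve+\frac1{2\xi}\im\frac{\vV}M\Bigr\|
\le\Bigl(1-\frac\lambda4\Bigr)\|\ve\|+\frac{\bar\beta}\xi .
\]
\end{lemma}

\begin{proof}
Put $\vy=\xi\ve$, $\vartheta=\|\vy\|\le\sqrt\lambda/4$ and
$z_i=\ip{\va_i}{\vy}$. Row $i$ has phase $\xi\rho_i-z_i$. Let $T$ consist of the
corrupted rows and the rows with $|z_i|>1$. Then
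$|T|\le(\beta+\vartheta^2)m\le\gamma m$.

\proofstep{Step 1: the denominator.} We have
$\re M\ge1-\vartheta^2/2-2\beta\ge15/16$. Using $\sum_iz_i=0$ and
$|\sin z-z|\le z^2/2$, we also get
\[
|\im M|\le\beta+\bar\beta\vartheta+\vartheta^2/2\le2\bar\beta+\vartheta^2/2 .
\]

\proofstep{Step 2: the numerator.} Let
$\mH=\frac1m\sum_{i\notin T}\frac{\sin z_i}{z_i}\va_i\va_i^T$. Its eigenvalues
lie in $[3\lambda/4,1]$, since $\frac{15}{16}\sin1>\frac34$. The rows outside
$T$ contribute $-\mH\vy$ to $\im\vV$. The clean rows in $T$ contribute a vector
of norm at most $\|\mA_T\|\|\mA_T\vy\|/m\le\lambda\vartheta/16$, and the
corrupted rows one of norm at most $\bar\beta$. Hence
\[
\|\im\vV+\mH\vy\|\le\lambda\vartheta/16+\bar\beta .
\]
Since the rows are centered,
$\re\vV=-\frac1m\sum_i(1-\cos(\xi\rho_i-z_i))\va_i$. The coefficients are at
most $2$ on $T$ and at most $|z_i|/2$ outside $T$. Therefore
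\[
\|\re\vV\|\le\sqrt{\gamma\lambda}/2+\vartheta/2\le\sqrt\lambda/4 .
\]

\proofstep{Step 3: the ratio.} Combining these bounds,
\[
|M|^2\im\frac\vV M=\re M\,\im\vV-\im M\,\re\vV=-(\re M)\mH\vy+\mathbf B,
\qquad\|\mathbf B\|\le\frac{3\lambda\vartheta}{32}+\frac{3\bar\beta}2 .
\]
The eigenvalues of $(\re M)\mH/(2|M|^2)$ lie in $[0.35\lambda,1]$, and
$\|\mathbf B\|/(2|M|^2)\le0.06\lambda\vartheta+\bar\beta$. Thus
$\|\vy+\frac12\im(\vV/M)\|\le(1-\lambda/4)\vartheta+\bar\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The radii $R_k$ are deterministic, so all $nK$ frequencies can be drawn in
advance, independently of $\vr$. Apply Lemma~\ref{lem:uniform} to each, with
$T=[m]$ and $t=2n$. As $\theta\ge\sqrt\nu$, with probability at least
$1-K2^{-n}$ we have
\[
|\widehat M_\vx-\varphi M_\vx|\le\zeta,\qquad
\|\widehat\vV_\vx-\varphi\vV_\vx\|\le\zeta,\qquad\zeta=C_1(\theta^2\nu)^{1/4},
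\]
at every drawn $\xi$ and every $\vx$ with $\xi\|\vx-\vx^\star\|\le\theta$. Set
$C_\tau=48C_1$, so that $\tau=48\zeta/(\lambda\theta)$.

\proofstep{Step 1: the radius bounds the error.} Suppose that
$\|\vx_k-\vx^\star\|\le R_k$ and that the algorithm performs the update. At
$\vx_k$ and the chosen frequency, $|\widehat M|\ge\tau$, $|M|\ge15/16$ and
$\|\vV\|\le1$. So
\[
\Bigl\|\frac{\widehat\vV}{\widehat M}-\frac\vV M\Bigr\|
=\frac{\|(\widehat\vV-\varphi\vV)-(\widehat M-\varphi M)\vV/M\|}{|\widehat M|}
\le\frac{3\zeta}\tau=\frac{\lambda\theta}{16}.
\]
By Lemma~\ref{lem:drift}, $1/\xi\le2R_k/\theta$ and
$\bar\beta\le\lambda\theta/32$,
\[
\|\vx_{k+1}-\vx^\star\|\le\Bigl(1-\frac\lambda4\Bigr)R_k
+\frac{2R_k}\theta\Bigl(\bar\beta+\frac{\lambda\theta}{32}\Bigr)\le R_{k+1}.
\]

\proofstep{Step 2: the algorithm does not stop early.} If a frequency drawn at
iteration $k$ has $|\varphi|\ge2\tau$, then
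$|\widehat M|\ge\frac{15}8\tau-\zeta\ge\tau$ there, and the update is performed.
Let $\ell=\frac16\log(1/(2\tau))$. Since $X\ge C_\theta^2$, a large $C_\theta$
ensures that $\ell\ge\max\{1,\frac1{48}\log X\}$. Apply Lemma~\ref{lem:carleman}
with $\varepsilon=1/8$, $q=6$ and $\omega=\theta/R_k$. If
$R_k\ge9600\,\theta/S(\ell)$, each drawn frequency has $|\varphi|\ge2\tau$ with
probability at least $1/2$. So, outside an event of probability $K2^{-n}$, the
algorithm does not stop at any such iteration. The theorem now follows
from~\eqref{eq:concave}.
\end{proof}

\subsection{Interpretation under random design}

\begin{corollary}[Random design]
\label{cor:random}
Let Assumption~\ref{as:noise} hold, and let the rows of $\mA$ be independent,
centered, isotropic and subgaussian. If $\beta\le c$ and $m\ge Cn$, then APK,
applied after centering and rescaling, satisfies
\[
\|\widehat\vx-\vx^\star\|\le\max\Bigl\{e^{-cK}R_0,\
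C\,\frac{\beta\sqrt{\log(e/\beta)}+\sqrt{n/m}}{S(\log(e+\beta^2m/n))}\Bigr\}
\]
with probability at least $1-CK2^{-n}$. Here $c$ and $C$ depend only on the
subgaussian norm.
\end{corollary}

\begin{proof}
Apply the singular value bounds of~\cite[Theorem~4.6.1]{Ver} to $\mA$ and, with
a union bound, to its row submatrices. With probability $1-Ce^{-n}$, the
singular values of $\mA$ lie in $[0.9\sqrt m,1.1\sqrt m]$, and
\[
\|\mA_T\|\le C\bigl(\sqrt{gm\log(e/g)}+\sqrt n\bigr)
\qquad\text{for }|T|\le gm,\ g\in\{\beta,\gamma\}.
\]
With the same probability $\|\bar\va\|\le C\sqrt\nu$, so centering changes these
quantities by at most $C\sqrt n$. Half of the centered matrix therefore
satisfies Assumption~\ref{as:matrix} with $\lambda=1/8$ and a small constant
$\gamma$. By the Cauchy--Schwarz inequality we can take
$\bar\beta=C(\beta\sqrt{\log(e/\beta)}+\sqrt\nu)$. Use the smallest $\theta$
allowed by~\eqref{eq:theta}.
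\end{proof}

\subsection{Further: every corruption fraction below one half}
\label{subsec:large}
At $\beta=1/2$ no method can work, because half of the equations may follow a
second solution. For Gaussian matrices, the rate of Theorem~\ref{thm:main}
persists up to this limit. Let
$\beta_1=\mathbb P(|g|>\sqrt{2\log2})=0.2390\ldots$, where $g\sim N(0,1)$. In
this subsection, constants may depend on $\beta$.

\begin{thm}
\label{thm:large}
Fix $\beta<1/2$, and let $\mA$ have independent $N(0,1)$ entries, with
$m\ge Cn$. With probability at least $1-2e^{-n}$, the matrix has the following
properties for all data satisfying Assumption~\ref{as:noise} and
$\|\vx_0-\vx^\star\|\le R_0$.
\begin{itemize}
\item[(a)] An estimator that uses only $\mA,\vb,\beta,\vx_0,R_0$ and an integer
$K$ satisfies
\[
\|\widehat\vx-\vx^\star\|\le\max\bigl\{2^{-K}R_0,\ C/S(\log(m/n))\bigr\}
\]
with probability at least $1-CKe^{-n}$.
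\item[(b)] If $\beta<\beta_1$, then for every integer $1\le J\le n$ an algorithm
with the same inputs attains this bound with probability at least $1-CK2^{-J}$,
using $KJ\,mn\,(\log(m/n))^C$ operations.
\end{itemize}
\end{thm}

For part (a), we must rule out two explanations of the data that have different
solutions \emph{and} different noise laws. The next lemma does this, by a
concentration-compactness argument in the spirit of~\cite{Lions}. A hat on a
measure denotes its characteristic function.

\begin{lemma}[Competing explanations]
\label{lem:rigid}
For every $c>0$ there is an integer $N$ for which the following objects do not
exist: a set $\mathcal T\subseteq N^{-1}\mathbb Z\cap[-1/c,1/c]$ with
$|\mathcal T|\ge cN$, and probability measures $P_t,Q_t$ on $\R$, such that for
all $s,t\in\mathcal T$,
\begin{equation}
\label{eq:rigid}
P_t(\{0\})+Q_t([t,t+1/N])\ge1+c,\qquad
\int_0^N|\widehat P_t\widehat Q_s-\widehat P_s\widehat Q_t|\le\frac1N .
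\end{equation}
\end{lemma}

\begin{proof}
Suppose that they exist for every $N$. Write $\lim_N$ for the limit along a
fixed nonprincipal ultrafilter. Let $\mathbb G$ be the group of real sequences
$y=(y_N)$ modulo those with $\lim_Ny_N=0$. It contains $\R$ as the constant
sequences. For a sequence of probability measures $P=(P_N)$, define
\[
P^\sharp(y)=\inf_{\delta>0}\lim_NP_N([y_N-\delta,y_N+\delta]),\qquad y\in\mathbb G .
\]
Distinct elements satisfy $\lim_N|y_N-y_N'|>0$. Hence $\sum_yP^\sharp(y)\le1$,
and $P^\sharp$ has countable support.

\proofstep{Step 1: dependence on the Fourier transform.} We have
\[
P^\sharp(y)=\lim_{\delta\to0}\lim_N\int e^{-(s-y_N)^2/(2\delta^2)}\,dP_N(s).
\]
By Fourier inversion, $\int_0^N|\widehat P_N-\widehat Q_N|\le1/N$ for all $N$
therefore implies $P^\sharp=Q^\sharp$.

\proofstep{Step 2: $(P*Q)^\sharp=P^\sharp*Q^\sharp$.} The inequality $\ge$
follows by adding the masses of finitely many disjoint product neighborhoods. For
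the converse, fix $y\in\mathbb G$ and $\varepsilon,\delta>0$. Let $Y$ be the
finite set where $P^\sharp\ge\varepsilon$. Let $P_N^\circ$ be the restriction of
$P_N$ to the complement of the $\delta$-neighborhoods of the points $y'_N$,
$y'\in Y$. We claim that
\[
\inf_j\lim_N\sup_sP_N^\circ([s-1/j,s+1/j])\le\varepsilon .
\]
If not, let $j(N)$ be the largest $j\le N$ for which the supremum exceeds
$\varepsilon$, and let $s_N$ be a witness. Then $\lim_Nj(N)=\infty$. So
$P^\sharp(s)\ge\varepsilon$ while $s\notin Y$, a contradiction.

Define $Y'$ and $Q_N^\circ$ from $Q$ in the same way. By the claim, the parts of
the convolution involving $P_N^\circ$ or $Q_N^\circ$ contribute at most
$2\varepsilon$ to $(P*Q)^\sharp(y)$. For small $\delta$, the neighborhoods of a
pair $(y',y'')\in Y\times Y'$ contribute only if $y'+y''=y$. Letting
$\delta\to0$ and then $\varepsilon\to0$ proves the inequality $\le$.

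\proofstep{Step 3: a generic index.} Choose any $s_N\in\mathcal T_N$, and put
$f=(P_{s_N})^\sharp$ and $g=(Q_{s_N})^\sharp$. Both are nonzero
by~\eqref{eq:rigid}. Their supports generate a countable subgroup
$H\subset\mathbb G$. The uniform measures on $\mathcal T_N$ converge weakly
along the ultrafilter to a probability measure with density at most $1/c$. Its
support is uncountable, so it contains a real number $t\notin H$. Choose
$t_N\in\mathcal T_N$ with $\lim_Nt_N=t$, and put $f'=(P_{t_N})^\sharp$ and
$g'=(Q_{t_N})^\sharp$. By~\eqref{eq:rigid} and Steps 1 and 2,
\[
f'(0)+g'(t)\ge1+c,\qquad f'*g=f*g' .
\]
Write $f(B)=\sum_{y\in B}f(y)$. Since $f$ and $g$ are supported in $H$, summing
the last identity gives $f'(B)g(\mathbb G)=f(\mathbb G)g'(B)$ for $B=H$ and for
$B=\mathbb G$. Hence $f'(H)/f'(\mathbb G)=g'(H)/g'(\mathbb G)=:p$. As $0\in H$
and $t\notin H$, we get $f'(0)\le p$ and $g'(t)\le1-p$, a contradiction.
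\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Throughout, $\nu$ is small in terms of $\beta$, and $\eta=\nu^{1/16}$.

\proofstep{Step 1: preliminaries.} A \emph{slab} is a set
$\{i:\ip{\va_i}{\vv}\in I\}$, where $\|\vv\|=1$ and $I$ is an interval. Slabs
have VC dimension $O(n)$, so there are at most $(e/\nu)^{Cn}$ of them. By the
Gaussian norm bound and the VC inequality~\cite[Sections~4.6 and~8.3]{Ver}, with
probability at least $1-2e^{-n}$,
\begin{equation}
\label{eq:slabs}
\|\mA\|^2\le2m,\qquad
\sup_{\vv,I}\Bigl|\frac{|\{i:\ip{\va_i}{\vv}\in I\}|}m-\mathbb P(g\in I)\Bigr|
\le C\sqrt\nu .
\end{equation}
Fix such a matrix. Next, let $W$ and $\varepsilon_0$ be any positive constants.
Lemma~\ref{lem:carleman} with $\ell=\log(1/\eta)/q$, together
with~\eqref{eq:concave}, gives $R_*=C/S(\log(m/n))$ such that for $R\ge R_*$,
\begin{equation}
\label{eq:visible}
|\varphi|\ge\eta\text{ on }[0,W/R],\text{ outside a set of measure at most }
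\varepsilon_0/R .
\end{equation}

We will construct a \emph{halving step}. Given a ball $\mathcal B$ of radius
$R$, it returns a point of $\mathcal B$. If $\vx^\star\in\mathcal B$ and
$R\ge R_*$, this point is within $R/2$ of $\vx^\star$, on an event that depends
on $R$ but not on the center. Apply it with radii $2^{-k}R_0$, $k<K$, centering
each ball at the previous output. The error is at most the current radius until
that radius first falls below $R_*$. The later steps move the point by at most
$2R_*$ in total. So the final error is at most $\max\{2^{-K}R_0,3R_*\}$, and
$R_*$ need not be known.

\proofstep{Step 2: the halving step for (a).} Let $\kappa=1-2\beta$. Choose an
integer $B$ with $\mathbb P(|g|>B)\le\kappa/4$, and take $N$ from
Lemma~\ref{lem:rigid} with $c=\min\{\kappa/4,1/B\}$. Put $W=2N$ and
$\varepsilon_0=1/(20N)$. Call $\vx\in\mathcal B$ \emph{feasible} if there are a
$\beta m$-sparse vector $\vrho'$ and a function $\varphi'$ with the following
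property. For all $\xi\in[0,W/R]$ outside a set of measure at most
$\varepsilon_0/R$, all $\vy\in\mathcal B$ and all slabs $T$,
\begin{equation}
\label{eq:feasible}
\Bigl|\frac1m\sum_{i\in T}\Bigl(e^{\ii\xi d_i(\vy)}
-\varphi'(\xi)\,e^{\ii\xi(\rho_i'+\ip{\va_i}{\vx-\vy})}\Bigr)\Bigr|\le\eta^2 .
\end{equation}
Return a feasible point, or the center of $\mathcal B$ if there is none.

Apply Lemma~\ref{lem:uniform} with $\theta=2W$ and $t=Cn\log(e/\nu)$, and take a
union bound over slabs. For each $\xi$, the triple $(\vx^\star,\vrho,\varphi)$
satisfies~\eqref{eq:feasible} for all $\|\vy-\vx^\star\|\le2R$ with probability
at least $1-e^{-n}$. By Fubini's theorem and Markov's inequality, this triple
makes $\vx^\star$ feasible with probability at least $1-Ce^{-n}$.

On this event, suppose that a feasible $\vx$ has
$\Delta:=\|\vx-\vx^\star\|\in(R/2,2R]$. Let $\vv=(\vx-\vx^\star)/\Delta$. For
$t\in N^{-1}\mathbb Z\cap[-B,B)$, let
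$T_t=\{i:t\le\ip{\va_i}{\vv}<t+1/N\}$. Let $P_t$ and $Q_t$ be the empirical laws
over $i\in T_t$ of $\rho_i/\Delta$ and of $\ip{\va_i}{\vv}+\rho_i'/\Delta$,
respectively. By~\eqref{eq:slabs}, $m/C\le|T_t|\le m/N$ and
$\sum_t|T_t|\ge(1-\kappa/2)m$. The sparsity of $\vrho$ and $\vrho'$ gives
\[
\sum_t|T_t|\bigl(P_t(\{0\})+Q_t([t,t+1/N])-1\bigr)
\ge\sum_t|T_t|-2\beta m\ge\kappa m/2 .
\]
Each bracket is at most $1$, so at least $\kappa N/4$ brackets are at least
$\kappa/4$. Their indices form a set $\mathcal T$ satisfying the first condition
in~\eqref{eq:rigid}.

Now compare~\eqref{eq:feasible} for the two explanations at $\vy=\vx^\star$, and
use~\eqref{eq:visible}. Outside a set of frequencies of measure
$3\varepsilon_0/R$, we have $|\varphi(\xi)|\ge\eta$, and the differences
$D_t=\varphi(\xi)\widehat P_t(\xi\Delta)-\varphi'(\xi)\widehat Q_t(\xi\Delta)$
satisfy $|D_t|\le C\eta^2$. At the point $\xi\Delta$, both noise laws can then
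be eliminated:
\[
|\widehat P_t\widehat Q_s-\widehat P_s\widehat Q_t|
=\frac{|D_t\widehat Q_s-D_s\widehat Q_t|}{|\varphi(\xi)|}\le C\eta .
\]
The points $\xi\Delta$ cover $[0,N]$, the exceptional ones have measure at most
$6\varepsilon_0$, and the integrand in~\eqref{eq:rigid} never exceeds $2$. So
the integral is at most $12\varepsilon_0+CN\eta\le1/N$. This contradicts
Lemma~\ref{lem:rigid} and proves (a).

\proofstep{Step 3: candidates for (b).} Let $\beta<\beta_1$. By~\eqref{eq:slabs},
as $\nu\to0$ the empirical law of $\ip{\va_i}{\vv}$ tends to $N(0,1)$ in the
$1$-Wasserstein distance, uniformly over unit vectors $\vv$. The largest
$\beta_1$-fraction of the values of $|g|$ carries exactly half of $\E|g|$.
Hence, as in~\cite{DMT}, there is $\mu\in(0,1)$ depending only on $\beta$ such
that
\begin{equation}
\label{eq:margin}
\frac1m\sum_{\rho_i=0}|\ip{\va_i}{\ve}|-\frac1m\sum_{\rho_i\ne0}|\ip{\va_i}{\ve}|
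\ge\mu\|\ve\|\qquad\text{for all }\ve .
\end{equation}
Put $\varepsilon=\mu/10^4$. A Fej\'er mean of the square wave gives
$p(u)=\sum_{k=1}^Dc_k\sin(ku)$ with $|c_k|\le2$, $|p|\le1$, and
$p\ge1-\varepsilon$ on $[\varepsilon^2,1]$. Take a set
$\mathcal W\subset\mathbb C$ of size $C\log(1/\eta)$ such that each $z$ with
$\eta\le|z|\le1$ has some $w\in\mathcal W$ with $|wz-1|\le\varepsilon/(2D)$. A
grid in the argument and in the logarithm of the modulus will do.

Draw $J$ uniform frequencies $\xi\in[\varepsilon/R,2\varepsilon/R]$. For each of
them and each $(w_k)\in\mathcal W^D$, let
\[
\mathbf G(\vx)=\sum_{k=1}^Dc_k\im\bigl(w_k\widehat\vV_\vx(k\xi)\bigr).
\]
Starting at the center, perform $\lceil\varepsilon^{-2}\rceil$ steps
$\vx\gets\Pi_{\mathcal B}(\vx+\varepsilon R\,\mathbf G(\vx))$, where
$\Pi_{\mathcal B}$ is the projection onto $\mathcal B$. Keep all iterates as
candidates.

Choose $W$ and $\varepsilon_0$ in~\eqref{eq:visible} so that, with probability
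at least $1/2$, a draw satisfies $|\varphi(k\xi)|\ge\eta$ for all $k\le D$.
Consider such a draw, with the weights for which
$|w_k\varphi(k\xi)-1|\le\varepsilon/(2D)$. Lemma~\ref{lem:uniform} with $t=2n$
gives, for all $\vx\in\mathcal B$,
\[
\Bigl\|\mathbf G(\vx)-\frac1m\sum_ip(\xi u_i(\vx))\va_i\Bigr\|
\le\sqrt2\,\varepsilon+C\nu^{1/4}/\eta\le2\varepsilon .
\]
In particular, $\|\mathbf G\|\le2$. For every real $z$ we have
$z\,p(\xi z)\ge|z|-\varepsilon|z|-2\varepsilon^2/\xi-2\xi z^2$. Use this on the
clean rows and $|p|\le1$ on the corrupted rows. With~\eqref{eq:margin} and
$\|\ve\|\le2R$, we obtain $-\ip{\mathbf G(\vx)}{\ve}\ge\mu\|\ve\|-41\varepsilon R$.
Consecutive errors therefore satisfy
\[
\|\ve^+\|^2\le\|\ve\|^2-2\varepsilon R\bigl(\mu\|\ve\|-41\varepsilon R\bigr)
+4\varepsilon^2R^2 .
\]
Summing over the steps shows that some candidate has
$\|\ve\|\le44\varepsilon R/\mu\le R/160$.

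\proofstep{Step 4: selecting a candidate.} Draw $J$ uniform frequencies
$\xi'\in[8/R,16/R]$, and return the candidate with the largest score
$\max_{\xi'}|\widehat M_\vx(\xi')|$. We may assume $W\ge16$ and
$\varepsilon_0\le4$, so $\Phi:=\max_{\xi'}|\varphi(\xi')|\ge\eta$ with
probability at least $1-2^{-J}$. For $\vx\in\mathcal B$ we have
$\xi'\|\ve\|\le32$, and~\eqref{eq:slabs} gives
\[
\bigl|M_\vx(\xi')-e^{-(\xi'\|\ve\|)^2/2}\bigr|\le2\beta+0.001\le0.48 .
\]
Thus $|M_\vx(\xi')|\ge0.515$ if $\|\ve\|\le R/160$, and $|M_\vx(\xi')|\le0.481$
if $\|\ve\|>R/2$. By Lemma~\ref{lem:uniform},
$|\widehat M_\vx-\varphi M_\vx|\le C\nu^{1/4}\le0.01\Phi$ at these frequencies.
The good candidate from Step~3 scores at least $0.505\Phi$, while any candidate
with error above $R/2$ scores at most $0.491\Phi$. So the step succeeds with
probability at least $1-C2^{-J}$. There are $J(\log(m/n))^C$ candidates, each
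costing $O(mn)$ operations.
\end{proof}

\section{The horizon that cannot be removed}
\label{sec:lower}

\begin{thm}
\label{thm:lower}
There is an absolute constant $c\in(0,1/4]$ with the following property. Let
$n\ge3$, $m\ge3n$, $\|\mA\|^2\le2m$ and $\beta\in(0,1)$. Let $(\sigma_k)$ be
positive, finite and nondecreasing. There is a symmetric noise law with
$(\E|r_1|^k)^{1/k}\le\sigma_k$ for all $k$ such that every estimator, even one
that knows this law, satisfies
\[
\mathbb P\Bigl(\|\widehat\vx-\vx^\star\|\ge\frac{c\beta}{S(\log(m/n))}\Bigr)\ge\frac12
\]
for some fixed $\vrho$ and $\vx^\star$ with $\|\vrho\|_0\le\beta m$ and
$\|\vx^\star\|\le1/S(\log(m/n))$.
\end{thm}

\begin{proof}
We first construct a noise law that is nearly band-limited. We then use the
corruption to erase all information inside the band.

\proofstep{Step 1: the noise.} Let $\ell=\lceil\log(10m/n)\rceil$,
$\sinc u=(\sin u)/u$, and
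\[
h(t)=\prod_{j\le\ell}\sinc^2(t/\sigma_j),\qquad
s^{-2}=\sum_{j\le\ell}\sigma_j^{-2}.
\]
From $1-u^2/3\le\sinc^2u\le(1+u^2/3)^{-1}$ we get $h\ge2/3$ on $[-s,s]$ and
$h(t)\le(1+t^2/(3s^2))^{-1}$. Hence $\int h\le7\int h^2$. Also
$|t|^kh(t)\le\sigma_1\cdots\sigma_k\le\sigma_k^k$ for $k\le\ell$. So a variable
$Y$ with density proportional to $h^2$ has $\E|Y|^k\le7\sigma_k^k$ for
$k\le\ell$.

Let $F_0$ be the law of $Y/21$. Its characteristic function vanishes outside
$[-\omega,\omega]$, where $\omega=84\,S(\ell)$. Its $L^k$ norm is at most
$\sigma_k/3$ for $k\le\ell$. By Markov's inequality, it puts mass at most
$3^{-\ell}\le\nu/10$ outside $[-\sigma_\ell,\sigma_\ell]$. Let $F$ be $F_0$
conditioned on this interval. Then $F$ satisfies all the moment bounds, and
\begin{equation}
\label{eq:dominate}
F\le(1-\nu/10)^{-1}F_0\qquad\text{as measures.}
\end{equation}
We now rescale $\vb$ and $\vx^\star$ so that $\omega=1$.

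\proofstep{Step 2: the corruption.} Fix a real Schwartz function $\psi$ whose
Fourier transform equals $1$ on $[-1,1]$. For some $C_0\ge1$ and all $t,y$,
\[
|\psi(y-t)-\psi(y)+t\psi'(y)|\le C_0\,t^2/(1+y^2).
\]
For $|t|\le\max\{1,|y|/2\}$ this is Taylor's theorem. Otherwise, each of the
three terms obeys the bound separately.

Put $v=\beta/(8\pi C_0)$, $\Lambda_0=\delta_0$, and for $t\ne0$,
\[
\Lambda_t=\frac v{v+t^2}\,\delta_t+\frac{t^2}{v+t^2}\,\delta_{-v/t}.
\]
This law has mean zero and variance $v$, so
$|(\psi*\Lambda_t)(y)-\psi(y)|\le C_0v/(1+y^2)$. It follows that
\[
\mu_t=\Bigl(1-\frac\beta8\Bigr)\bigl[\Lambda_t-(\psi*\Lambda_t-\psi)(y)\,dy\bigr]
+\frac\beta8\,\frac{dy}{\pi(1+y^2)}
\]
is a probability measure with $\mu_t(\{t\})\ge1-\beta/8-t^2/v$. On $[-1,1]$ its
characteristic function is $1-\beta/8+(\beta/8)e^{-|\xi|}$, for every $t$. Hence
$F_0*\mu_t=F_0*\mu_0$.

\proofstep{Step 3: many indistinguishable solutions.} Let $R=\sqrt{\beta v}/4$.
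By a volume argument, the ball of radius $R$ contains $2^n$ points at mutual
distances at least $R/2$. Choose $\vx^\star$ uniformly among them, and put
$t_i=\ip{\va_i}{\vx^\star}$. Draw $t_i+\rho_i\sim\mu_{t_i}$ independently, and
add independent noise with law $F$. Then
$\E\|\vrho\|_0\le\beta m/8+2mR^2/v=\beta m/4$, so $\|\vrho\|_0\le\beta m$ with
probability at least $3/4$.

By~\eqref{eq:dominate}, the law of $\vb$ given $\vx^\star$ is at most
$(1-\nu/10)^{-m}\le e^{n/9}$ times the fixed law $(F_0*\mu_0)^{\otimes m}$. The
open balls of radius $R/4$ around the $2^n$ points are disjoint. Therefore
\[
\mathbb P(\|\widehat\vx-\vx^\star\|<R/4)\le e^{n/9}2^{-n}\le1/4 .
\]
With probability at least $1/2$, the corruption is admissible and the error is
at least $R/4$. Conditioning on $(\vx^\star,\vrho)$ gives one admissible pair
with the same guarantee. In the original units, $R$ is a constant multiple of
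$\beta/S(\ell)$, and~\eqref{eq:concave} completes the proof.
\end{proof}

For subgaussian rows and $(n/m)^{1/3}\le\beta\le c$, this shows that the
dependence on $\beta$ in Corollary~\ref{cor:random} is also optimal, up to the
factor $\sqrt{\log(e/\beta)}$. Combining Theorem~\ref{thm:lower} with
Theorem~\ref{thm:large} for $K=n$ gives the precise form of~\eqref{eq:intro}.

\begin{corollary}[The exact horizon]
\label{cor:minimax}
Fix $\beta\in(0,1/2)$ and a positive, finite, nondecreasing sequence
$(\sigma_k)$. Let $\mA$ have independent $N(0,1)$ entries, with $n\ge C_\beta$
and $m\ge C_\beta n$. Put $S_*=S(\log(m/n))$, and let $1\le R_0S_*\le2^n$.
Consider the smallest error that an estimator can guarantee with probability
$2/3$, over all $\|\vx^\star\|\le R_0$, all $\beta m$-sparse $\vrho$ and all
i.i.d.\ noise with $L^k$ norms at most $\sigma_k$. With probability at least
$1-2e^{-n}$ over $\mA$, this error lies between $c\beta/S_*$ and $C_\beta/S_*$.
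It tends to zero as $m/n\to\infty$ if and only if $\sum_k1/\sigma_k=\infty$.
\end{corollary}

The noise in~\cite{SR} is independent, centered and bounded, but its law may
vary between equations. Without re-querying and separation, that generality is
too much.

\begin{proposition}[A common noise law is needed]
\label{prop:iid}
Let $\|\mA\|^2\le m$. For every estimator there are $\vx^\star$, a
$\beta m$-sparse $\vrho$, and independent centered $r_i\in[-\sigma,\sigma]$, such
that $\|\widehat\vx-\vx^\star\|\ge\beta\sigma/8$ with probability at least $3/8$.
\end{proposition}

\begin{proof}
Fix $\vx$ with $\|\vx\|=\beta\sigma/4$, and put $t_i=\ip{\va_i}{\vx}$. If
$|t_i|>\sigma$, let $b_i=0$. Otherwise, independently, let $b_i=t_i$ with
probability $\sigma/(\sigma+|t_i|)$ and $b_i=-\sigma\operatorname{sign}t_i$ with
the remaining probability. The $b_i$ are centered and bounded by $\sigma$, so
$\vb$ is an uncorrupted noisy observation of $\vx^\star=0$. Also
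$\mathbb P(b_i\ne t_i)\le|t_i|/\sigma$, and these bounds sum to at most
$\beta m/4$. So, with probability at least $3/4$, $\vb$ is a noiseless
observation of $\vx^\star=\vx$ with an admissible corruption. Every estimate is
at distance at least $\beta\sigma/8$ from $0$ or from $\vx$. One of the two
explanations therefore has failure probability at least $3/8$.
\end{proof}

\section{Conclusions and future directions}
Re-querying and separation are not needed to remove the error horizon, and
neither is knowledge of the noise law. For i.i.d.\ noise and a Gaussian matrix,
the attainable accuracy at every fixed corruption fraction below one half is the
reciprocal of Carleman's sum, truncated at $\log(m/n)$. For small corruption
fractions, a simple averaged row update attains it on deterministic matrices.

Several questions remain. The estimator for $\beta_1\le\beta<1/2$ is not
efficient, and its constant comes from a compactness argument. The algorithm for
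$\beta<\beta_1$ has a large polylogarithmic overhead, and we have not tested APK
numerically. For small $\beta$, the upper and lower bounds differ by
$\sqrt{\log(1/\beta)}$. Finally, our rates are worst-case over a moment class.
APK runs longer and certifies a smaller error when $\varphi$ decays slowly, and
it would be useful to know the best accuracy for each individual unknown law.

\begin{thebibliography}{99}\small
\bibitem{BJK} K.~Bhatia, P.~Jain, P.~Kar. Robust regression via hard
thresholding. NeurIPS, 2015.
\bibitem{BE} P.~Borwein, T.~Erd\'elyi. \emph{Polynomials and Polynomial
Inequalities}. Springer, 1995.
\bibitem{BLM} S.~Boucheron, G.~Lugosi, P.~Massart. \emph{Concentration
Inequalities}. Oxford University Press, 2013.
\bibitem{CJ} T.~T.~Cai, J.~Jin. Optimal rates of convergence for estimating the
null density and proportion of nonnull effects in large-scale multiple testing.
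\emph{Ann. Statist.} 38, 2010.
\bibitem{CH} R.~L.~Chambers, C.~R.~Heathcote. On the estimation of slope and the
identification of outliers in linear regression. \emph{Biometrika} 68, 1981.
\bibitem{Chinot} G.~Chinot. ERM and RERM are optimal estimators for regression
problems when malicious outliers corrupt the labels. arXiv:1910.10923.
\bibitem{CHP} N.~Coria, J.~Haddock, J.~Pacheco. On quantile randomized Kaczmarz
for linear systems with time-varying noise and corruption. arXiv:2403.19874.
\bibitem{DT} A.~Dalalyan, P.~Thompson. Outlier-robust estimation of a sparse
linear model using $\ell_1$-penalized Huber's $M$-estimator. NeurIPS, 2019.
\bibitem{DGKPX} I.~Diakonikolas, C.~Gao, D.~M.~Kane, A.~Pensia, D.~Xie. Robust
regression with adaptive contamination in response: optimal rates and
computational barriers. arXiv:2604.04228.
\bibitem{DIKL} I.~Diakonikolas, G.~Iakovidis, D.~M.~Kane, S.~Liu. Sample
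complexity bounds for robust mean estimation with mean-shift contamination.
arXiv:2602.22130.
\bibitem{dNS} T.~d'Orsi, G.~Novikov, D.~Steurer. Consistent regression when
oblivious outliers overwhelm. arXiv:2009.14774.
\bibitem{DMT} C.~Dwork, F.~McSherry, K.~Talwar. The price of privacy and the
limits of LP decoding. STOC, 2007.
\bibitem{HNRS} J.~Haddock, D.~Needell, E.~Rebrova, W.~Swartworth. Quantile-based
iterative methods for corrupted systems of linear equations. \emph{SIAM J.
Matrix Anal. Appl.} 43, 2022.
\bibitem{Ingham} A.~E.~Ingham. A note on Fourier transforms. \emph{J. London
Math. Soc.} 9, 1934.
\bibitem{JN} B.~Jarman, D.~Needell. QuantileRK: solving large-scale linear
systems with corrupted, noisy data. Asilomar Conference, 2021.
\bibitem{KKLZ} A.~Kalavasis, P.~K.~Kothari, S.~Li, M.~Zampetakis. Learning
mixture models via efficient high-dimensional sparse Fourier transforms.
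arXiv:2601.05157.
\bibitem{KP} S.~Karmalkar, E.~Price. Compressed sensing with adversarial sparse
noise via L1 regression. SOSA, 2019.
\bibitem{KG} S.~Kotekal, C.~Gao. Optimal estimation of the null distribution in
large-scale inference. arXiv:2401.06350.
\bibitem{Kot} I.~Kotlarski. On characterizing the gamma and the normal
distribution. \emph{Pacific J. Math.} 20, 1967.
\bibitem{Lions} P.-L.~Lions. The concentration-compactness principle in the
calculus of variations. The locally compact case, part 1. \emph{Ann. Inst.
H.~Poincar\'e Anal. Non Lin\'eaire} 1, 1984.
\bibitem{MM} N.~F.~Marshall, O.~Mickelin. An optimal scheduled learning rate for
a randomized Kaczmarz algorithm. \emph{SIAM J. Matrix Anal. Appl.} 44, 2023.
\bibitem{Maurer} A.~Maurer. A vector-contraction inequality for Rademacher
complexities. ALT, 2016.
\bibitem{MTMN} J.~D.~Moorman, T.~K.~Tu, D.~Molitor, D.~Needell. Randomized
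Kaczmarz with averaging. \emph{BIT} 61, 2021.
\bibitem{NSV} F.~Nazarov, M.~Sodin, A.~Volberg. Lower bounds for quasianalytic
functions, I. How to control smooth functions. \emph{Math. Scand.} 95, 2004.
\bibitem{Needell} D.~Needell. Randomized Kaczmarz solver for noisy linear
systems. \emph{BIT} 50, 2010.
\bibitem{SO} Y.~She, A.~B.~Owen. Outlier detection using nonconvex penalized
regression. \emph{J. Amer. Statist. Assoc.} 106, 2011.
\bibitem{SR} S.~Shvaiko, E.~Rebrova. Beyond the error horizon: averaged quantile
Kaczmarz methods for corrupted and noisy linear systems. arXiv:2611.21926.
\bibitem{Stein} S.~Steinerberger. Quantile-based random Kaczmarz for corrupted
linear systems of equations. arXiv:2107.05554.
\bibitem{SV} T.~Strohmer, R.~Vershynin. A randomized Kaczmarz algorithm with
exponential convergence. \emph{J. Fourier Anal. Appl.} 15, 2009.
\bibitem{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge
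University Press, 2018.
\bibitem{ZZWZ} L.~Zhang, J.~Zeng, H.~Wang, H.~Zhang. Adaptive momentum via
minimal dual function for accelerating randomized sparse Kaczmarz.
arXiv:2603.29276.
\end{thebibliography}
\end{document}
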